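\documentclass[prd,preprint,eqsecnum,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\fg{{\mathfrak g}}
\def\Vol{{\rm Vol}}

\begin{document}

\title{Stable Accelerated Expansion with Yang-Mills Fields from Negative $\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartle, Hawking and Hertog showed that the wave function of a theory with a negative cosmological constant can predict de Sitter histories when it is evaluated on metrics of reversed signature. In those histories vector fields are ghosts and massive scalars are tachyons. We show that no choice of reality conditions at a given four-dimensional AdS vacuum removes the ghosts if the gauge algebra is non-abelian or a scalar is charged. We then show that both instabilities can be absent when extra dimensions take part in the reversal. For every compact simple Lie group $\cG$ of even dimension $n$, Einstein gravity in $4+n$ dimensions with $\Lambda<0$ and a three-form field strength has reversed histories $dS_4\times\cG$. Their effective cosmological constant is positive and can be arbitrarily small compared with $|\Lambda|$. We prove that, below an explicit bound on this ratio, the entire Kaluza-Klein spectrum is free of ghosts and tachyons. It includes massless Yang-Mills fields and charged matter. A twelve-dimensional example has exactly the gauge algebra of the Standard Model. We illustrate the prediction of these histories with the no-boundary wave function.
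\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

The expansion of the universe is accelerating, yet the best understood quantum theories of gravity have a negative cosmological constant $\Lambda$. Can such a theory describe an accelerating universe that also contains gauge fields like the ones we observe?

Hartle, Hawking and Hertog (HHH) proposed a way to obtain the acceleration \cite{HHH12,HHH12b}. A wave function predicts classical histories where it is a sum of terms $\exp[(-I_R+iS)/\hbar]$ in which $S$ varies much faster than $I_R$. The histories follow the gradient of $S$ and have weights $\exp(-2I_R/\hbar)$ \cite{HHH08}. For $\Lambda<0$ the Wheeler-DeWitt equation (WDWE) allows this classicality condition to hold at large volume, provided the wave function is continued to spatial metrics that are negative definite. We call that region of superspace the {\it reversed domain}. HHH argued that it is as physical as the usual one, since the overall sign of the metric cannot be measured. In four-dimensional models of gravity and a scalar field they found there an ensemble of de Sitter (dS) histories with effective cosmological constant $-\Lambda$. We adopt their prescription for classical prediction throughout.

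Two difficulties have confined this result to very special matter. The first, noted by HHH, is that a scalar with positive squared mass in anti-de Sitter (AdS) space is a tachyon in the reversed domain. They were led to require an AdS vacuum with no such light scalars. The second was found by Mithani and Vilenkin \cite{MV13}, who showed that vector fields become ghosts and concluded that the reversed solutions are unlikely to describe realistic cosmologies. HHH replied that a Maxwell field can be taken to be imaginary \cite{HHH13}. As far as we know, a stable reversed cosmology with non-abelian gauge fields or charged matter has not been found.

In this paper we construct such cosmologies. Let $\cG$ be a compact, simply connected, simple Lie group of even dimension $n$, with Lie algebra $\fg$. Let $\Gamma$ be a finite subgroup, possibly trivial, and put $X=\Gamma\backslash\cG$. We consider Einstein gravity in $D=4+n$ dimensions with $\Lambda<0$, coupled to a three-form field strength and to a scalar of the kind used by HHH. All kinetic terms have their standard signs, and all fields are real. The reversed domain contains histories $dS_4\times X$ with effective cosmological constant
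\be
\Lambda_4=\frac{6\epsilon\,|\Lambda|}{2n+(n+6)\epsilon},
\label{L4}
\ee
where $\epsilon$ is fixed by the flux through $X$. We show that for
\be
0<\epsilon\le\frac{1}{10\,\cN},\qquad \cN\equiv n^2+n+1,
\label{range}
\ee
these histories have the following properties.
\begin{enumerate}
\item They satisfy the classicality condition, and arise from regular saddle points of the no-boundary wave function (NBWF).
\item Their linear perturbations contain no ghost and no tachyon at any Kaluza-Klein level.
\item The massless fields are exactly the graviton, one two-form, and the Yang-Mills fields of $\fg\oplus\fg^\Gamma$. Here $\fg^\Gamma$ is the subalgebra fixed by $\Gamma$.
\end{enumerate}
Thus the mechanism of \cite{HHH12} extends to gauge algebras containing any prescribed compact one, and to infinite towers of massive charged fields. It also no longer requires the fundamental $|\Lambda|$ to be as small as the observed cosmological constant.

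Several ingredients are due to others. The behavior of the four-dimensional WDWE under signature reversal was found by Vilenkin \cite{V88,MV13}. Duff and Kalkkinen \cite{DK06} studied reversal as a symmetry of theories with $\Lambda=0$. They observed that field strengths of odd rank transform like gravity, and that Yang-Mills terms excluded by the symmetry can reappear after compactification. That observation is the starting point here. Group manifolds with three-form flux are familiar from string theory \cite{DNPW86}. The stability of de Sitter flux compactifications has been analyzed when the flux is the volume form of the internal space, or of its factors \cite{BDM03,HLZ13,BD13}. Those analyses do not cover $\cG$ for $n>3$, where the flux mixes with the shape of the internal space in a different way. We handle this mixing with a flat connection with torsion, which Lee \cite{Lee} used for the corresponding variational problem with a dilaton. That problem has zero modes. The absence of zero modes without a dilaton, the resulting mass gap, and its persistence for $\Lambda_4>0$ are the main technical results of this paper.

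Section \ref{four} shows why the difficulty cannot be solved at a given four-dimensional vacuum. Section \ref{higher} derives the reversed histories in higher dimensions, and Section \ref{pert} establishes their stability. Section \ref{NBWF} treats the NBWF.

\section{Real Domains of a Four-Dimensional AdS Vacuum}
\label{four}

\subsection{Geometry and Action}

Consider a four-dimensional AdS vacuum with unbroken gauge algebra $\mathfrak k$, and scalars $\phi$ in a real representation $W$ of $\mathfrak k$. Near the vacuum $\phi=0$ the Lagrangian is
\be
\cL=R-2\Lambda-\tfrac14\kappa(F_{\mu\nu},F^{\mu\nu})-\tfrac12\langle D_\mu\phi,D^\mu\phi\rangle-\tfrac12\langle\phi,M^2\phi\rangle+\cdots .
\ee
The invariant forms $\kappa$ and $\langle\,,\rangle$ are positive definite. Writing $g=-\hat g$, and contracting indices with $\hat g$, we have
\be
-\cL=\hat R+2\Lambda+\tfrac14\kappa(F_{\mu\nu},F^{\mu\nu})-\tfrac12\langle D_\mu\phi,D^\mu\phi\rangle+\tfrac12\langle\phi,M^2\phi\rangle+\cdots .
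\label{rev4}
\ee
Both instabilities are visible in the signs of \eqref{rev4}.

One can try to repair the signs by choosing other real values for the matter fields. Extend both forms bilinearly to the complexifications. Let the gauge field take values in a real form $\mathfrak k'$ of $\mathfrak k_{\mathbb C}$, and the scalars in a real form $W'$ of $W_{\mathbb C}$. For $F_{\mu\nu}$ and $D_\mu\phi$ to obey the same reality conditions, $\mathfrak k'$ must be a real Lie subalgebra that preserves $W'$. By \eqref{rev4}, this domain is free of ghosts exactly when $\kappa$ is negative definite on $\mathfrak k'$ and $\langle\,,\rangle$ is positive definite on $W'$. The choice made in \cite{HHH13} is $\mathfrak k'=i\mathfrak k$, $W'=W$.

\subsection{Ghosts}

Let $\pi$ be the representation of $\mathfrak k_{\mathbb C}$ on $\mathfrak k_{\mathbb C}\oplus W_{\mathbb C}$. The number
\be
{\cal T}=-\kappa^{ij}\,{\rm tr}\,[\pi(t_i)\pi(t_j)]
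\ee
does not depend on the complex basis $t_i$.

First evaluate it in a basis of $\mathfrak k$ with $\kappa_{ij}=\delta_{ij}$. The $\pi(t_i)$ are real antisymmetric matrices in an orthonormal basis of $\mathfrak k\oplus W$. Hence ${\cal T}=\sum_i\|\pi(t_i)\|^2\ge0$.

Now suppose a ghost-free domain exists, and use a basis $t'_i$ of $\mathfrak k'$ with $\kappa_{ij}=-\delta_{ij}$. The $\pi(t_i')$ preserve the positive definite form $-\kappa\oplus\langle\,,\rangle$ on $\mathfrak k'\oplus W'$, so they too are real antisymmetric in an orthonormal basis. Hence ${\cal T}=-\sum_i\|\pi(t'_i)\|^2\le0$.

It follows that $\pi=0$. Conversely, if $\pi=0$ the choice of \cite{HHH13} has no ghosts. The eigenvalues of $M^2$ do not depend on the real form, so all scalar squared masses are reversed in any case.

We conclude that {\it a reversed domain through a given AdS vacuum can be ghost-free if and only if the gauge algebra is abelian and all scalars are neutral}. To escape this, the de Sitter history must lie at a different point of the complexified field space, where $\kappa$ has the other sign. Kaluza-Klein theory provides such a point automatically. There $\kappa$ is built from the internal metric, which is reversed together with the rest of the geometry.

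\section{Beyond Four Dimensions}
\label{higher}

\subsection{Geometry and Action}

In $D=4+n$ dimensions we take
\be
S=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\left[R-2\Lambda-\tfrac1{12}H^2-\tfrac12(\nabla\phi)^2-V(\phi)\right],\qquad \Lambda<0 .
\label{action}
\ee
Here $H$ is a closed three-form, locally equal to $dB$. As in \cite{HHH12}, $V$ has a maximum $V(0)=0$, with $m^2=V''(0)$ negative and above the Breitenlohner-Freedman bound. The scalar plays no role in what follows and may be omitted. The $AdS_D$ vacuum of \eqref{action} is free of ghosts and is linearly stable.

Indices $M,N,\dots$ run over all dimensions, $\mu,\nu$ over four, and $a,b,\dots$ over $X$. Dots, squares and $|\cdot|^2$ denote full contractions without combinatorial factors.

\subsection{Wheeler-DeWitt Equation}

In units $16\pi G=1$, the Hamiltonian constraint on a spatial surface with metric $h_{ij}$ is
\be
{\cal H}=h^{-1/2}\left[\pi^{ij}\pi_{ij}-\frac{(\pi^i{}_i)^2}{D-2}+p^{ij}p_{ij}+\tfrac12p_\phi^2\right]
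-h^{1/2}\left[R(h)-2\Lambda-\tfrac1{12}H^2-\tfrac12(\nabla\phi)^2-V\right].
\ee
The momenta $\pi^{ij}$, $p^{ij}$, $p_\phi$ are conjugate to $h_{ij}$, $B_{ij}$, $\phi$.

Continue along $h_{ij}=e^{i\theta}\hat h_{ij}$ to $\theta=\pi$. The first bracket is unchanged. In the second, $R(h)$, $H^2$ and $(\nabla\phi)^2$ change sign, because each contains an odd number of inverse metrics. Also $h^{1/2}=i^{D-1}\hat h^{1/2}$. For even $D$ this gives
\be
{\cal H}[-\hat h;\Lambda,V]=i^{1-D}\,{\cal H}[\hat h;-\Lambda,-V].
\label{flip}
\ee
The momentum and Gauss constraints are unchanged. The identity holds term by term, so it does not depend on factor ordering. We use only its Hamilton-Jacobi limit.

Thus, in the reversed domain, any solution of the constraints of \eqref{action} solves those of the theory with $|\Lambda|$ and $-V$, {\it with no change in the relative signs of the kinetic terms}. This is the extension of the identity of \cite{V88,MV13} to the present theory. Histories in the reversed domain have metric $-\hat g$, where $\hat g$ has the usual signature. We drop the hats from now on. For $\phi=0$ the equations they obey are
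\be
E_{MN}\equiv R_{MN}-\tfrac14H_{MPQ}H_N{}^{PQ}-\frac{2|\Lambda|-\tfrac16H^2}{D-2}\,g_{MN}=0,\qquad \nabla^PH_{PMN}=0 .
\label{eom}
\ee

\subsection{Classical Histories}

Give $\cG$ a bi-invariant metric $\gamma$. Let $f_{abc}$ be the structure constants in an orthonormal left-invariant frame. They define a covariantly constant three-form $f$, and \cite{Besse}
\be
R_{abcd}=\tfrac14f_{abe}f_{cde},\qquad R_{ab}=\tfrac14f_{acd}f_{bcd}=\rho\,\gamma_{ab}.
\label{curv}
\ee
The constant $\rho>0$ sets the size of $\cG$. Both $\gamma$ and $f$ descend to the smooth quotient $X$. Take
\be
ds^2=g_{\mu\nu}dx^\mu dx^\nu+\gamma_{ab}dy^ady^b,\qquad R_{\mu\nu}=\Lambda_4g_{\mu\nu},\qquad H=\alpha f .
\label{bg}
\ee
Then $H_{acd}H_{bcd}=4\alpha^2\rho\,\gamma_{ab}$, and \eqref{eom} reduces to
\be
\Lambda_4=(1-\alpha^2)\rho,\qquad 2|\Lambda|=(n+2)\Lambda_4+\tfrac23n\alpha^2\rho .
\label{bgeq}
\ee
With $\epsilon\equiv1-\alpha^2$ and $\alpha>0$, the solution is
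\be
\rho=\frac{6|\Lambda|}{2n+(n+6)\epsilon},\qquad \Lambda_4=\epsilon\rho ,
\label{rho}
\ee
which is \eqref{L4}.

To relate $\epsilon$ to the flux, let $\gamma_0$ be minus the Killing form and $f_0$ the corresponding three-form. Write $\gamma=s\gamma_0$ and $H=qf_0$. Then $\rho=1/(4s)$, and the conserved flux is
\be
q=\alpha s=\frac{\sqrt{1-\epsilon}\,[2n+(n+6)\epsilon]}{24|\Lambda|}.
\label{flux}
\ee
This increases with $\epsilon$ throughout the range \eqref{range}, starting from $q_c=n/(12|\Lambda|)$. Near that value $\Lambda_4\approx|\Lambda|(q/q_c-1)$.

By \eqref{bgeq}, $R(\gamma)-2|\Lambda|-H^2/12=-2\Lambda_4$. On the family \eqref{bg} the action is therefore that of four-dimensional gravity with cosmological constant $\Lambda_4$ and Newton constant $G_4=G/\Vol(X)$. The asymptotic analysis of \cite{HHH12} applies to it directly. For spatial surfaces $S^3\times X$, with a sphere of radius $b$, the Hamilton-Jacobi equation for $I=I_R-iS$ is
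\be
\left(\frac{dI}{db}\right)^2=-\left(\frac{3\pi b}{2G_4}\right)^2\left(\frac{b^2}{L^2}-1\right),\qquad L^2\equiv\frac{3}{\Lambda_4}.
\ee
For $b>L$ its solutions have constant $I_R$ and, up to a constant,
\be
S=\pm\frac{\pi L^2}{2G_4}\left(\frac{b^2}{L^2}-1\right)^{3/2}
=\pm\frac{\pi}{2G_4}\left(\frac{b^3}{L}-\frac{3Lb}{2}\right)+{\cal O}(1/b).
\label{S}
\ee
The growing terms are universal, and the choice of state enters only through the constants. At large $b$ we have $\hbar|I''|\ll|I'|^2$, so the semiclassical approximation is consistent. The classicality condition holds as well. The integral curves of $S$ are $b=L\cosh(t/L)$, which are the histories $dS_4\times X$.

\section{Perturbations}
\label{pert}

We now show that the quadratic action about $dS_4\times X$ is a sum of actions for free fields on $dS_4$, with positive kinetic terms and with masses in the unitary, non-tachyonic range. This is what we mean by linear stability.

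Three standard facts about $X$ will be used \cite{Besse}. Its first and second Betti numbers vanish. The Killing vectors of $\cG$ are the sums of left-invariant and right-invariant vector fields. Finally, by Lichnerowicz's bound, the nonzero eigenvalues $\sigma$ of the scalar Laplacian on $X$, or on $\cG$, obey
\be
\sigma\ge\frac{n\rho}{n-1}>\rho .
\label{lich}
\ee

The field $\phi$ decouples at quadratic order. Its potential in the reversed domain is $-V$, so its modes have squared masses $|m^2|+\sigma>0$. We turn to the other fields.

\subsection{Quadratic Action}

Write $\delta g_{MN}=u_{MN}$ and $\delta B_{MN}=w_{MN}$. Let $u=u^M{}_M$ in scalar factors, and define
\be
\bar u_{MN}=u_{MN}-\tfrac12u\,g_{MN},\qquad C_N=\nabla^M\bar u_{MN},\qquad J_M=\tfrac12H_{MPQ}w^{PQ}.
\ee
The Lichnerowicz operator is
\be
\Delta_Lt_{MN}=-\nabla^2t_{MN}+R_M{}^Pt_{PN}+R_N{}^Pt_{MP}-2R_{MPNQ}t^{PQ}.
\ee
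On two-forms it equals the Hodge Laplacian. Linearizing \eqref{eom} gives
\begin{align}
\delta E_{MN}={}&\tfrac12\Delta_Lu_{MN}+\nabla_{(M}C_{N)}-\Lambda_4u_{MN}-\tfrac12H_{(M}{}^{PQ}(dw)_{N)PQ}+\tfrac12H_{MPR}H_{NQ}{}^Ru^{PQ}\nonumber\\
&+\frac{g_{MN}}{6(D-2)}\left(2H\cdot dw-3H_{PRS}H_Q{}^{RS}u^{PQ}\right),\\
\delta(\nabla_PH^{PMN})={}&\nabla_P\left[(dw)^{PMN}+\tfrac12uH^{PMN}-3u_Q{}^{[P}H^{MN]Q}\right].
\end{align}
The first variation of the Lagrangian is $-E_{MN}\bar u^{MN}+\frac12\nabla_PH^{PMN}w_{MN}$. The quadratic Lagrangian $\cL_2$ is half the same expression with the linearized equations inserted. Dropping total derivatives and the factor $1/16\pi G$,
\begin{align}
-4\cL_2={}&\bar u\cdot(\Delta_L-2\Lambda_4)u-2|C|^2+H_{MPR}H_{NQ}{}^Ru^{MN}u^{PQ}\nonumber\\
&+\tfrac13|dw|^2-2u^{MN}H_M{}^{PQ}(dw)_{NPQ}+\tfrac13u\,H\cdot dw .
\end{align}
Since $\nabla H=0$,
\be
H_M{}^{PQ}(dw)_{NPQ}=2\nabla_NJ_M+2H_M{}^{PQ}\nabla_Pw_{QN},\qquad H\cdot dw=6\nabla\cdot J .
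\ee
The terms containing $J$ integrate to $4C\cdot J$, and so
\begin{align}
-4\cL_2={}&\bar u\cdot(\Delta_L-2\Lambda_4)u+w\cdot\Delta_Lw-2|C-J|^2-2|\nabla^Mw_{MN}|^2\nonumber\\
&+H_{MPR}H_{NQ}{}^Ru^{MN}u^{PQ}+2|J|^2-4u^{MN}H_{MPQ}\nabla^Pw^Q{}_N .
\label{L2}
\end{align}

\subsection{Gauge Fixing}

We split the perturbations as
\be
u_{ab}=k_{ab},\quad w_{ab}=\beta_{ab},\quad u_{\mu a}=A_{\mu a},\quad w_{\mu a}=A'_{\mu a},\quad u_{\mu\nu}=\chi_{\mu\nu}-\tfrac12\tau g_{\mu\nu},
\ee
where $\tau=k^a{}_a$. The four-dimensional scalars combine into one tensor $\psi_{ab}=k_{ab}+\beta_{ab}$ on $X$. On such tensors define the positive form
\be
K(\psi)=\int_X\left(|\psi|^2+\tfrac12\tau^2\right).
\ee

Gauge transformations with internal parameters $(\xi_a,\omega_a)$ shift $\psi$ by
\be
P(\xi,\omega)=\pounds_\xi\gamma+\iota_\xi H+d\omega .
\ee
Supplemented by the divergence of $\omega$, the operator $P$ has injective symbol. Every smooth $\psi$ is therefore the sum of an element of its image and a $K$-orthogonal remainder \cite{BE69}. We gauge away the first part, as is usual in defining kinetic terms for compactifications \cite{DT08}. After an integration by parts, orthogonality reads
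\be
\nabla^bk_{ab}+\tfrac12\nabla_a\tau=J_a,\qquad \nabla^a\beta_{ab}=0 .
\label{gauge1}
\ee
The external parameters $(\xi_\mu,\omega_\mu)$ do not affect $\psi$. By solving Poisson equations on $X$ we use them to set
\be
\nabla^aA_{\mu a}=\nabla^aA'_{\mu a}=0 .
\label{gauge2}
\ee
Both steps are carried out at each point of $dS_4$ separately, and they apply off shell. No field equation is lost by imposing \eqref{gauge1} and \eqref{gauge2} in the action.

Let $\chi=\chi^\mu{}_\mu$ and $\bar\chi_{\mu\nu}=\chi_{\mu\nu}-\frac12\chi g_{\mu\nu}$. Then
\be
\bar u_{\mu\nu}=\bar\chi_{\mu\nu},\qquad \bar u_{ab}=k_{ab}+\tfrac12(\tau-\chi)\gamma_{ab},
\ee
and in our gauge
\be
C_\mu-J_\mu=\nabla^\nu\bar\chi_{\nu\mu},\qquad C_a-J_a=\nabla^\mu A_{\mu a}-\tfrac12\nabla_a\chi .
\ee
The two $\chi\tau$ terms in $\bar u\cdot(\Delta_L-2\Lambda_4)u$ cancel, because $\Delta_L$ commutes with the external and internal traces. The cross term in $|C-J|^2$ integrates to zero by \eqref{gauge2}. The divergence of $w$ has components $\nabla^\mu w_{\mu\nu}$ and $\nabla^\mu A'_{\mu a}$. The last term of \eqref{L2} couples only $k$ to $\beta$ and $A$ to $A'$.

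The action thus separates into four sectors: $\chi_{\mu\nu}$, $w_{\mu\nu}$, $(A,A')$ and $\psi$.

\subsection{Tensors and Vectors}

For a mode of $\chi_{\mu\nu}$ with Laplace eigenvalue $\sigma$ on $X$, Eq.~\eqref{L2} gives
\be
-4\cL_2=\bar\chi\cdot(\Delta_L^{(4)}-2\Lambda_4)\chi-2|\nabla^\nu\bar\chi_{\nu\mu}|^2+\sigma\left(\chi_{\mu\nu}\chi^{\mu\nu}-\chi^2\right).
\ee
This is the Fierz-Pauli Lagrangian on $dS_4$ with squared mass $\sigma$. The constant mode is the graviton. A massive spin-two field on $dS_4$ is unitary if its squared mass exceeds $2\Lambda_4/3$ \cite{Higuchi87}. All the other modes satisfy this, since $\sigma>\rho>\Lambda_4$.

For a mode of $w_{\mu\nu}$ we find
\be
-4\cL_2=\tfrac13|d^{(4)}w|^2+\sigma\,w_{\mu\nu}w^{\mu\nu}.
\ee
This describes one massless two-form and a tower of massive ones, with standard signs.

On the vectors, $\Delta_L$ is the sum of the Hodge Laplacians of $dS_4$ and of $X$. Call the second of these $\Delta_1$. The external derivatives combine into $F_{\mu\nu a}=2\nabla_{[\mu}A_{\nu]a}$ and the analogous $F'_{\mu\nu a}$. What remains is
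\be
2A\cdot(\Delta_1-2\Lambda_4)A+2A'\cdot\Delta_1A'+4A^{\mu a}H_{acd}\nabla^cA'_\mu{}^d .
\label{vecmass}
\ee
For divergence-free one-forms on $X$,
\begin{align}
\int_X|\pounds_A\gamma|^2&=\int_X2A\cdot(\Delta_1-2\rho)A,\\
\int_X|\iota_AH+dA'|^2&=\int_X\left(4\alpha^2\rho|A|^2+2A'\cdot\Delta_1A'+4A^aH_{acd}\nabla^cA'^d\right).
\end{align}
Because $\Lambda_4=(1-\alpha^2)\rho$, these add up to \eqref{vecmass}. Hence
\be
-4\int_X\cL_2=\int_X\left[|F|^2+|F'|^2+P(A_\mu,A'_\mu)\cdot P(A^\mu,A'^\mu)\right].
\ee
The kinetic terms have the standard sign. The mass operator is $\frac12P^\dagger P$, which is non-negative and has a discrete spectrum.

A massless vector must have $\pounds_A\gamma=0$ and $dA'=-\iota_AH$. The first condition makes $A$ a Killing vector. Then $\iota_AH$ is closed, because Killing vectors preserve $H$. The vanishing of the Betti numbers gives exactly one divergence-free solution $A'$. So there is one massless vector for each Killing vector of $X$. The corresponding gauge transformations are the $x$-dependent isometries of $X$, and they close on the Lie bracket.

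All left-invariant vector fields descend to $\Gamma\backslash\cG$. A right-invariant one descends if and only if its generator is fixed by $\Gamma$. The gauge algebra is therefore $\fg\oplus\fg^\Gamma$. The Kaluza-Klein modes that are not invariant under the isometries are charged under it.

\subsection{Scalars}

The scalar sector of \eqref{L2} is
\be
-4\int_X\cL_2=g^{\mu\nu}K(\partial_\mu\psi,\partial_\nu\psi)+Q(\psi).
\ee
The kinetic form is positive, so there are no scalar ghosts. The squared masses are the eigenvalues of $Q$ relative to $K$ on the subspace \eqref{gauge1}.

To write $Q$, put $\cR(t)=R_{acbd}t^{ab}t^{cd}$. Equation \eqref{curv} and the first Bianchi identity give
\be
H_{ace}H_{bd}{}^ek^{ab}k^{cd}=4\alpha^2\cR(k),\qquad 2|J|^2=4\alpha^2\cR(\beta),\qquad \cR(\psi)=\cR(k)+\cR(\beta).
\ee
With all derivatives now along $X$, we obtain
\begin{align}
Q=\int_X\Big[&|\nabla\psi|^2+\tfrac12|\nabla\tau|^2+2\rho|\psi|^2+(4\alpha^2-2)\cR(\psi)\nonumber\\
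&-2\Lambda_4|k|^2-\Lambda_4\tau^2-4\alpha\,k^{ab}f_{acd}\nabla^c\beta^d{}_b\Big].
\label{Qraw}
\end{align}

The last term has no definite sign. To absorb it, define
\be
T_{cab}=\tfrac12\left(f_{cbd}\psi_{ad}-f_{cad}\psi_{db}\right).
\label{T}
\ee
From \eqref{curv}, $|T|^2=2\rho|\psi|^2+2\cR(\psi)$. The same expression with a plus sign between its two terms has square $2\rho|\psi|^2-2\cR(\psi)$. Therefore
\be
|\cR(\psi)|\le\rho|\psi|^2,\qquad |T|^2\le4\rho|\psi|^2 .
\label{Rbound}
\ee
The part of $T_{cab}$ that comes from $k$ is antisymmetric in $ab$, and the part from $\beta$ is symmetric. It follows that
\be
2\int_X\nabla\psi\cdot T=-2\int_X f_{cad}\left(k_{db}\nabla_c\beta_{ab}+\beta_{db}\nabla_ck_{ab}\right)=-4\int_Xk^{ab}f_{acd}\nabla^c\beta^d{}_b .
\ee
Completing the square in \eqref{Qraw}, and using $\Lambda_4=(1-\alpha^2)\rho$, gives the identity
\be
Q=\int_X\left[|\nabla\psi+\alpha T|^2+\tfrac12|\nabla\tau|^2+2\Lambda_4\left(|\beta|^2-\frac{\cR(\psi)}{\rho}-\tfrac12\tau^2\right)\right].
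\label{Q}
\ee
At $\Lambda_4=0$, where $\alpha=1$, this is a sum of squares,
\be
Q_0=\int_X\left(|\nabla\psi+T|^2+\tfrac12|\nabla\tau|^2\right).
\ee

For $0<\alpha<1$ we compare $Q$ with $Q_0$ by means of
\be
|\nabla\psi+\alpha T|^2=\alpha|\nabla\psi+T|^2+(1-\alpha)|\nabla\psi|^2-\alpha(1-\alpha)|T|^2 .
\ee
Using \eqref{Rbound} and $4\alpha(1-\alpha)\rho\le2\Lambda_4$, we find
\be
Q\ge\alpha\,Q_0-4\Lambda_4K .
\label{compare}
\ee
It remains to bound $Q_0$ from below by a multiple of $K$.

\subsection{The Mass Gap}

Perturbations on $X$ lift to $\cG$, so it is enough to work on $\cG$. Norms $\|\cdot\|$ are those of $L^2(\cG)$.

Let $Y_j$ be an orthonormal frame of left-invariant vector fields, and $\tilde Y_i$ one of right-invariant fields. They satisfy
\be
\nabla_cY_j^a=\tfrac12f_{cda}Y_j^d,\qquad \nabla_c\tilde Y_i^a=-\tfrac12f_{cda}\tilde Y_i^d .
\ee
Define the $n^2$ functions $\psi_{ij}=\psi_{ab}\tilde Y_i^aY_j^b$. By \eqref{T},
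\be
\partial_c\psi_{ij}=(\nabla_c\psi_{ab}+T_{cab})\tilde Y_i^aY_j^b .
\ee
The first term of $Q_0$ is thus the ordinary gradient energy of these functions.

The trace is $\tau=\sum_{ij}\psi_{ij}O_{ij}$, where $O_{ij}=\gamma(\tilde Y_i,Y_j)$ are the matrix elements of the adjoint representation. They are eigenfunctions of the Laplacian with eigenvalue $4\rho$, the adjoint Casimir in \eqref{curv}. Since $\cG$ is simple, Schur orthogonality gives
\be
\int_\cG O_{ij}O_{kl}=\frac{\Vol(\cG)}{n}\,\delta_{ik}\delta_{jl}.
\label{schur}
\ee
One can now see why there is a gap. The first term of $Q_0$ vanishes only for constant $\psi_{ij}$. But for nonzero constant $\psi_{ij}$ the trace $\tau$ is not constant, and the second term is positive.

To make this quantitative, set
\be
r_1=\frac{\|\nabla\psi+T\|}{\sqrt\rho},\qquad r_2=\frac{\|\nabla\tau\|}{\sqrt{2\rho}},\qquad Q_0=\rho\,(r_1^2+r_2^2).
\ee
Write $\psi=\psi^{(0)}+\psi^{(1)}$, where the components of $\psi^{(0)}$ are the averages of the $\psi_{ij}$. The two parts are orthogonal in $L^2$. Call their traces $\tau^{(0)}$ and $\tau^{(1)}$. From \eqref{lich} and \eqref{schur},
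\be
\|\psi^{(1)}\|\le r_1,\qquad \|\tau^{(1)}\|\le\sqrt n\,r_1,\qquad \|\psi^{(0)}\|=\sqrt n\,\|\tau^{(0)}\| .
\ee
Let $\Pi$ project onto the eigenvalue $4\rho$ of the Laplacian. Then $\|\Pi\tau\|\le r_2/\sqrt2$, and $\tau^{(0)}=\Pi\tau-\Pi\tau^{(1)}$. Hence
\be
\|\psi^{(0)}\|^2\le\left(n\,r_1+\sqrt{n/2}\;r_2\right)^2\le\left(n^2+\tfrac n2\right)(r_1^2+r_2^2).
\ee
The average of $\tau$ equals that of $\tau^{(1)}$, and the rest of $\tau$ is controlled by \eqref{lich}. Thus $\|\tau\|^2\le nr_1^2+2r_2^2$. Adding the three contributions to $K$,
\be
K=\|\psi^{(0)}\|^2+\|\psi^{(1)}\|^2+\tfrac12\|\tau\|^2\le\cN\,(r_1^2+r_2^2)=\frac{\cN}{\rho}\,Q_0 .
\ee

Together with \eqref{compare}, this shows that every mode of $\psi$ has squared mass
\be
M^2\ge\rho\left(\frac{\alpha}{\cN}-4\epsilon\right).
\ee
In the range \eqref{range} we have $\alpha\ge1-\epsilon>9/10$, and so
\be
M^2\ge\frac{\rho}{2\cN}>0 .
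\label{gap}
\ee
{\it The histories are therefore free of ghosts and tachyons at every Kaluza-Klein level.} There are no massless scalar modes. This completes the derivation of properties 2 and 3.

Some restriction on $\epsilon$ is necessary, although we do not claim that \eqref{range} is the best one. For the breathing mode $\psi_{ab}=\gamma_{ab}$, Eq.~\eqref{Q} gives\footnote{As a check, the perturbation formulas also hold for $n=3$ and for $\Lambda_4<0$. The case $\Lambda=0$ then has $\epsilon=-2/3$, and \eqref{radion} gives $M^2=18/\ell^2$ with $\ell$ the $AdS_4$ radius. This is the known value for Freund-Rubin vacua \cite{DFGHM02}.}
\be
M^2=\frac{2\rho\,[4-(n+6)\epsilon]}{n+2},
\label{radion}
\ee
which is negative for $\epsilon>4/(n+6)$.

\subsection{The Standard Model Gauge Algebra}

Every compact Lie algebra is contained in some $\mathfrak{su}(2k+1)$, and these have even dimension. The smallest case is already of interest. Take
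\be
\cG=SU(3),\qquad \Gamma=\{1,\ {\rm diag}(-1,-1,1)\},\qquad D=12 .
\ee
The subalgebra fixed by $\Gamma$ is $\mathfrak{su}(2)\oplus\mathfrak u(1)$. The massless vectors are then exactly those of
\be
\mathfrak{su}(3)\oplus\mathfrak{su}(2)\oplus\mathfrak u(1).
\ee
The histories have $\Lambda_4=3\epsilon|\Lambda|/(8+7\epsilon)$. They are linearly stable for $0<\epsilon\le1/730$, and every mode of $\psi$ has $M^2\ge\rho/146$.

\section{Example: The No-Boundary Wave Function}
\label{NBWF}

\subsection{Saddle Points}

Whether a particular state gives weight to these histories is a separate question. The semiclassical NBWF \cite{HH83} is specified by regular complex solutions with a single boundary. In the original variables of the theory \eqref{action}, the metric
\be
ds^2=-\left[d\theta^2+L^2\sin^2(\theta/L)\,d\Omega_3^2+\gamma_{ab}dy^ady^b\right]
\ee
with $H=qf_0$ and $\phi=0$ is such a solution on the product of a four-disk with $X$. The contour runs from $\theta=0$ to $\theta=\pi L/2+it$. The boundary is $S^3\times X$ with negative definite metric and $b=L\cosh(t/L)$.

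In the reversed variables, the Euclidean action of this solution is that of the four-dimensional de Sitter saddle point,
\be
\hat I=-\frac{3\pi}{2G_4\Lambda_4}\left[1\pm i\left(\frac{b^2}{L^2}-1\right)^{3/2}\right].
\ee
It has the universal form \eqref{S} with constant real part. This establishes property 1.

Under the reversal $\sqrt g$ acquires a factor $i^D$ and the curvature changes sign. The action in the original variables is therefore $I=(-1)^{n/2+1}\hat I$. Both signs solve the Hamilton-Jacobi equation. We use the weight $\exp(-\hat I/\hbar)$, which is the choice made for $n=0$ by the inverse partition function in \cite{HH11,HHH12}. When $n\equiv2$ modulo $4$, as for $Sp(2)$, $G_2$ and $E_6$, it coincides with $\exp(-I/\hbar)$ and no inversion is needed. The relative weight of the history with flux $q$ is
\be
p(q)\propto\exp\left(\frac{3\pi}{\hbar G_4\Lambda_4}\right).
\label{prob}
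\ee

\subsection{Relation to the AdS Vacuum}

The same flux also supports a solution in the usual signature. Write the internal metric of the original theory as $z\gamma_0$, so that the reversed histories have $z=-s$. The background equations, for either sign of $z$, are
\be
24|\Lambda|z^3+3(n+2)z^2=(n+6)q^2,\qquad
R_{\mu\nu}=-\frac{n+12|\Lambda|z}{2(n+6)z}\,g_{\mu\nu}.
\label{cubic}
\ee
For each $q\neq0$ the cubic has exactly one positive root, which describes $AdS_4\times X$. The positivity of the kinetic terms in Section \ref{pert} did not depend on the sign of $\Lambda_4$, so this vacuum has Yang-Mills fields of the standard sign. By \eqref{radion} with $\epsilon<0$, its breathing mode has positive squared mass.\footnote{We have not examined whether all of its other scalars satisfy the Breitenlohner-Freedman bound.}

This is just the kind of vacuum that the arguments of \cite{HHH12,MV13} would reject. Nevertheless, the same theory with the same flux has a stable accelerating history at a negative root of \eqref{cubic}.

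The regularized Euclidean action of $AdS_4$ with radius $\ell$ and a round boundary is $\pi\ell^2/2G_4$. By \eqref{cubic} this equals
\be
F(z)=\frac{3\pi(n+6)\Vol_0}{G}\;\frac{z^{n/2+1}}{n+12|\Lambda|z},
\ee
where $\Vol_0$ is the volume of $X$ in the metric $\gamma_0$. Evaluating the same rational function at $z=-s$ gives $(-1)^{n/2}\,3\pi/(2G_4\Lambda_4)$. Hence \eqref{prob} can be written
\be
p(q)\propto\exp\left[2(-1)^{n/2}F(-s)/\hbar\right].
\ee
At tree level, the weights of the de Sitter histories are thus still determined by the AdS regime of the theory. The continuation now involves the size of the internal space as well as the scale factor.

\section{Summary}

We have shown that a theory with a negative cosmological constant and standard kinetic terms can predict linearly stable accelerated expansion in the presence of non-abelian gauge fields and massive charged matter. The argument has four ingredients:

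\begin{itemize}
\item The prescription of \cite{HHH12}, which looks for classical histories in both signatures of the spatial metric.
\item The identity \eqref{flip}. In even dimensions, reversal changes the sign of $\Lambda$ and preserves the relative signs of the kinetic terms of gravity, scalars and a three-form field strength.
\item A Kaluza-Klein origin for the gauge fields and the heavy scalars. Their couplings and masses then depend on a part of the metric that is itself reversed. This avoids the obstruction of Section \ref{four}.
\item The identity \eqref{Q} and the gap \eqref{gap}, which control the whole scalar spectrum on any compact simple group.
\end{itemize}

The effective cosmological constant is set by the flux and is not equal to $-\Lambda$. For $X=\mathbb Z_2\backslash SU(3)$ the gauge algebra is that of the Standard Model.

\section{Prospects for String Cosmology}

These results revise the vacuum selection principle proposed in \cite{HHH12}. A theory is not excluded merely because its four-dimensional AdS vacuum has gauge fields or scalars of positive squared mass. One has to examine the other real solutions of its complexified field equations. The signs reversed in \eqref{rev4} can be restored there.

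The construction has clear limits. It is a tree-level, linear analysis, and it assumes that $|\Lambda|$ is small in Planck units. We have not treated nonlinear stability or decay by tunneling. The models are bosonic and contain no chiral fermions. A very small $\Lambda_4$ requires a flux close to $q_c$, and if the flux is quantized this requires a small quantum or a tuning. We have not identified a dual field theory whose partition function would give $F(z)$.

Nor have we embedded \eqref{action} in string theory. The construction does indicate what an embedding would need. It would need an even-dimensional regime with a negative potential, light fields whose signs survive the reversal, and gauge symmetries that come from geometry. Whether string theory has such a regime remains open.

\end{document}
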